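\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Algebraization of nets in $\PP^2$ without associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 52C30, 05B30; Secondary: 14H50, 20N05}

\begin{document}
\begin{abstract}
A 3-net in the complex projective plane defines a finite loop. The nets for
which this loop is a group have been classified. We prove algebraization
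theorems in which the loop is not assumed to be a group. If it has a proper
homomorphic image of order at least 7, then the net is algebraic or
tetrahedral. The number 7 cannot be lowered. The same conclusion holds for
images of order 5, and for images of order 6 other than $S_3$. Consequently
every proper homomorphic image of a realizable loop is a group. We also prove
a discrete version of the Graf--Sauer theorem for nets without small subnets.
\end{abstract}
\maketitle

\section{Introduction}
A {\it $k$-net of order $m$} in the complex projective plane $\PP^2$, where
$k\geq3$, is a set $\A$ of lines divided into classes $\A_1,\ldots,\A_k$ of
size $m$ so that a point lying on lines of two classes lies on exactly one
line of every class. The incidences of a 3-net form a latin square. After a
suitable labeling this is the multiplication table of a loop, and the net is
said to {\it realize} that loop.

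There are two classical series of 3-nets. A net is {\it algebraic} if its
lines, viewed as points of the dual plane $\PP^*$, are regular points of a
cubic curve. It is {\it tetrahedral} if its classes are given by the
polynomials
$$(\lambda_1^n-\lambda_2^n)(\lambda_3^n-\lambda_4^n),\quad
(\lambda_1^n-\lambda_3^n)(\lambda_2^n-\lambda_4^n),\quad
(\lambda_1^n-\lambda_4^n)(\lambda_2^n-\lambda_3^n)$$
for some linear forms $\lambda_i$, every three of which are independent. We
call the nets of both series {\it classical}. Algebraic nets realize Abelian
groups with at most two invariant factors, and tetrahedral nets realize
dihedral groups \cite{Y1,PY,KNP1}.

Yuzvinsky \cite{Y1} proved that a net is algebraic if it realizes a cyclic
group, or an Abelian group having an element of order greater than 9.
Korchm\'aros, Nagy and Pace \cite{KNP1,NP} then settled the case of arbitrary
finite groups, partly by computer: a net realizing a group is classical unless
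the group is the quaternion group of order 8. Without associativity the
situation is different. Stipins \cite{St} and Urz\'ua \cite{U} found nets of
orders 5 and 6 that realize no group. Restrictions on realizable loops were
obtained in \cite{KN} under the assumption that every two elements generate a
group.

Our main theorem assumes no identity in the loop. It uses only the following
structure.

\begin{definition}\label{def_quotient}
Let every class of a 3-net of order $m=qd$ be divided into $q$ {\it blocks}
of $d$ lines. Suppose that every two blocks from different classes, together
with some block of the third class, form a 3-net. The resulting latin square
on the blocks is called a {\it quotient of order $q$} of the net. The quotient
is {\it proper} if $d\geq2$.
\end{definition}

For instance, the cosets of a nontrivial normal subloop give a proper
quotient. The $q^2$ latin squares of order $d$ in the definition are arbitrary
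and need not be related to each other.

We prove (Theorem \ref{thm_main}) that {\it a 3-net with a proper quotient of
order $q\geq5$ is classical, unless $q=6$ and the quotient is the table of
$S_3$}. The exception does occur (Example \ref{ex_18}). Thus 7 is the least
number $q_0$ such that every proper quotient of order at least $q_0$ forces a
net to be classical. As a consequence we get a statement about all 3-nets
(Corollary \ref{cor_loops}): {\it a realizable loop that is not a group has a
unique minimal normal subloop, and the factor loop is trivial or one of the
groups $\ZZ_2,\ZZ_3,\ZZ_4,\ZZ_2^2,S_3$}.

The second result does not require a quotient. The Graf--Sauer theorem says
that a hexagonal web of straight lines is algebraic. For a finite net the
counterpart of hexagonality is that every triangle generates a subnet
realizing a cyclic group. We prove (Theorem \ref{thm_hex}) that such a net is
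algebraic if all these cyclic groups have order greater than 27. We do not
obtain a classification of all 3-nets. In particular the case of a general
simple loop remains open.

In section 2 we attach a linear system of curves of degree $d$ to a quotient.
In section 3 we show that its projective dimension is 2, except for dihedral
quotients. Section 4 contains the examples showing sharpness. In section 5 a
Wronskian is used to find infinitely many lines in the members of the system.
The algebraization theorems are proved in section 6, and section 7 lists the
remaining questions.

\section{Quotients and linear systems of curves}

We do not distinguish between a line of $\PP^2$ and the corresponding point of
$\PP^*$. A block is identified with the product of the equations of its lines,
which is a form of degree $d$ defined up to a scalar.

The three classes of a 3-net of order $d$ are members of one pencil of curves
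(\cite{Y1}, Lemma 3.1). This pencil has $d^2$ distinct base points. Hence every
member is smooth at the base points. Every component of a member contains a
base point, so all members are reduced and no two have a common component.

By a {\it dual net of order $q$} in a projective space we mean a disjoint
union $Z=Z_1\cup Z_2\cup Z_3$ of three sets of $q$ points such that a line
meeting two of the sets contains exactly one point of each. These $q^2$ lines
are the {\it axes} of $Z$.

\begin{lemma}\label{lem_system}
Suppose a 3-net has a quotient of order $q\geq2$, and let $V$ be the vector
space spanned by the blocks. Then the forms of $V$ have no common zero,
$\dim V\geq3$, and the blocks form a dual net in $\PP(V)$ whose latin square
is the quotient.
\end{lemma}
\proof
The three blocks of each of the $q^2$ subnets are collinear in $\PP(V)$. A
fourth block on the same line would pass through the base points of the
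subnet, which is impossible in a net. For the same reason no point lies on all
the blocks. Since two plane curves always meet, $\dim V\geq 3$.
\qed

\begin{lemma}\label{lem_mult}
Let $F_1,\ldots,F_k$, $k\geq3$, be members of a pencil. Suppose each is a
union of $d$ lines and these $kd$ lines are distinct. Then at every base point
all the $F_i$ have the same multiplicity.
\end{lemma}
\proof
Let $\mu\geq1$ be the least multiplicity of a member at the given point. Taking
the Taylor term of degree $\mu$ is a nonzero linear map on the two-dimensional
space of the pencil, so it kills at most one $F_i$. The images of two other
$F_i$ are coprime. Hence the map is injective.
\qed

\begin{lemma}\label{lem_cubic}
Suppose the lines of a 3-net of order $m\geq4$ lie on a cubic in $\PP^*$. Then
the net is algebraic, and each class lies on one component of the cubic.
\end{lemma}
\proof
The lines form a dual net in $\PP^*$. Each of its points lies on an axis that
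is not a component. Such an axis meets the cubic in exactly three points, all
regular. This proves the first claim.

No axis is a component. Otherwise it would meet all but at most two of the
other axes at points of the dual net, giving $m^2-3\leq3(m-1)$. Thus a
component of degree $e$ contains exactly $e$ of the three points on every
axis. Summing over the $m$ axes through a point $x$, we see that whether $x$
lies on this component depends only on the class of $x$.
\qed

\section{Restrictions on the linear system}

Let $U$ be a complex vector space of dimension $r$. A finite set
$Z\subset\PP(U)$ is {\it stable} if every subspace $U'$ with $0\neq U'\neq U$
contains fewer than $|Z|\dim U'/r$ points of $Z$. Given a Hermitian metric on
$U$, we write $P_z$ for the orthogonal projector onto $z\in\PP(U)$. We use the
following standard fact (\cite{MFK}, Chapter 3, and \cite{KeN}). {\it If $Z$ is
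stable, then there is a Hermitian metric, unique up to a scalar, for which the
mean of the $P_z$ over $z\in Z$ is $I/r$.} We call this metric {\it balanced}.

The idea of normalizing a configuration and then comparing traces comes from
the work on Sylvester--Gallai problems in \cite{BDWY,DSW}. See also \cite{KL},
where reflection arrangements are extremal for related incidence inequalities.

\begin{lemma}\label{lem_trace}
Let a stable set $Z\subset\PP(U)$ be divided into $k\geq3$ sets $Z_i$ of equal
size. Suppose there is a random collinear tuple $(z_1,\ldots,z_k)$ such that
$(z_i,z_j)$ is uniformly distributed on $Z_i\times Z_j$ for all $i\neq j$. Then
$$r\leq\frac{2(k-1)}{k-2}.$$
If equality holds, then in the balanced metric the mean $M_i$ of the $P_z$ over
$Z_i$ is $I/r$. Moreover, for every tuple of positive probability,
$\sum_iP_{z_i}$ is $k/2$ times the projector onto the span of the tuple.
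\end{lemma}
\proof
The Hermitian operator $T=\sum_iP_{z_i}$ has trace $k$ and rank 2, so
$\tr T^2\geq k^2/2$. Also $\sum_i M_i=kI/r$ and $\tr M_i^2\geq1/r$. Hence the
mean value of $\tr T^2$ is
$$k+\sum_{i\neq j}\tr M_iM_j=k+\frac{k^2}{r}-\sum_i\tr M_i^2
\leq k+\frac{k(k-1)}{r}.$$
This gives the inequality. In the case of equality all eigenvalues of $M_i$
coincide, and so do the two nonzero eigenvalues of $T$.
\qed

\medskip
Most of the next proposition is known. The bound on $k$ is due to Stipins and
Yuzvinsky \cite{St,Y2}; for cross-ratios and concurrent classes of 4-nets see
\cite{KNP2,BKN}. We give a proof of the exact statement that we need.

\begin{proposition}\label{prop_four}
Let $F_1,\ldots,F_k$ be as in Lemma \ref{lem_mult}, with $k\geq4$. Suppose the
$kd$ lines are not all concurrent. Then $k=4$, the lines form a 4-net, and no
class of it consists of concurrent lines. Moreover the cross-ratio of
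$F_1,\ldots,F_4$ in the pencil is not real.
\end{proposition}
\proof
Let $Z_i\subset\PP^*$ be the set of lines of $F_i$. Consider a base point $p$,
of multiplicity $\mu_p$. Since $\mu_p<d$, some line of $F_1$ misses $p$. The
restrictions of $F_2$ and $F_3$ to this line are nonzero and proportional, so
they have at least $2\mu_p$ distinct zeros. Thus $\mu_p\leq d/2$. It follows
that no point of $\PP^2$ lies on more than half of the lines, and
$\bigcup Z_i$ is stable.

Choose a base point $p$ with probability $\mu_p^2/d^2$. Then choose one line of
each $F_i$ through $p$, uniformly and independently. Lemma \ref{lem_trace}
applies with $r=3$. It gives $k=4$, and equality holds. Since $M_i$ has rank 3,
the lines of $F_i$ are not concurrent. The formula for $\sum P_{z_i}$ shows that
$z_1$ is determined by $z_2,z_3,z_4$. So $\mu_p=1$ for all $p$ and we have a
4-net.

Sending a member to its tangent at $p$ is a projective isomorphism from the
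pencil to the line of $\PP^*$ dual to $p$. Thus all the ordered quadruples
$(z_1,\ldots,z_4)$ are projectively equivalent to $(F_1,\ldots,F_4)$. Each
quadruple is stable in its span, and the induced metric is balanced for it. By
uniqueness, $\tr P_{z_i}P_{z_j}$ does not depend on $p$. For $i\neq j$ it
therefore equals $\tr M_iM_j=1/3$. So the quadruple is a regular tetrahedron on
the Riemann sphere, and does not lie on a circle.
\qed

\medskip
The results of \cite{PY} bound the projective dimension spanned by a dual net
by 4. We need the exact bound and the extremal case.

\begin{proposition}\label{prop_rank}
Let $Z$ be a dual net of order $q\geq3$ spanning $\PP(V)$. Then $\dim V\leq4$.
If $\dim V=4$, then $q=2n$ and $V$ has a basis $X_1,\ldots,X_4$ such that
\begin{equation}\label{eq_tetra}
Z=\{X_i-\zeta X_j\ |\ i<j,\ \zeta^n=1\}.
\end{equation}
The three classes correspond to the three ways of dividing $\{1,2,3,4\}$ into
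two pairs $\{i,j\}$.
\end{proposition}
\proof
Assume $r=\dim V\geq4$. After a general projection we may assume $r\leq5$.

We check that $Z$ is stable. A line of $\PP(V)$, or any subspace meeting only
one class, contains at most a third of $Z$. A proper subspace $U$ meeting two
classes cuts out a dual net of some order $q'<q$. The axes joining a point of
$Z_1\setminus U$ to $Z_2\cap U$ meet $Z_3$ outside $U$, so $q'\leq q/2$.
Stability now follows from $1/(3q)<1/5$, $1/3<2/5$ and $1/2<3/5$.

Lemma \ref{lem_trace}, applied to a uniformly chosen axis, gives $r=4$, and
equality holds. Therefore the three points on each axis form an equilateral
triangle on a great circle of the Riemann sphere. The reflection $s_z=I-2P_z$
acts on every axis through $z$ as the half-turn about $z$. So it interchanges
the other two points of $Z$ on that axis.

Thus for $z\in Z_1$ the reflection $s_z$ interchanges $Z_2$ and $Z_3$. It also
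preserves $Z_1$. Indeed, a point of $Z_1$ has the form $s_b(c)$ with $b\in Z_2$
and $c\in Z_3$, and $s_z(s_b(c))=s_{s_z(b)}(s_z(c))$. The same holds for the
other classes. Hence the group $G$ generated by all the $s_z$ acts transitively
on $Z$, and its action on the classes gives a surjection $G\to S_3$.

The set $Z$ spans $V$, and points of different classes are not orthogonal. It
follows that $G$ is irreducible and that an element fixing all points of $Z$ is
a scalar. Its determinant is $\pm1$, so $G$ is finite. Thus $G$ is a finite
irreducible reflection group of rank 4, generated by one conjugacy class
$\{s_z\}$ of reflections of order 2.

By the Shephard--Todd classification (see \cite{LT}), $G$ is a monomial group
$G(n,p,4)$ or one of $S_5,G_{28},\ldots,G_{32}$. The group $G_{28}=W(F_4)$ is
not generated by one class of reflections, and $G_{32}$ has no reflections of
order 2. The composition factors of $S_5,G_{29},G_{30},G_{31}$ are among
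$\ZZ_2,A_5,A_6$, so these groups do not map onto $S_3$.

Hence $G$ is monomial. The $s_z$ are not diagonal, because $G$ is irreducible.
The nondiagonal reflections of $G(n,p,4)$ form one conjugacy class, and this
gives \eqref{eq_tetra}. Points belonging to disjoint pairs of indices are
orthogonal, so they are in the same class. This determines the classes.
\qed

\medskip
The latin square of \eqref{eq_tetra} is that of a tetrahedral net, i.e., the
table of the dihedral group of order $2n$ (see \cite{PY,KNP1}).

\section{Nonclassical nets with small quotients; examples}

\begin{example}\label{ex_quat}
Urz\'ua's nets \cite{U} realizing the quaternion group are not classical. They
have the proper quotients $\ZZ_2$ and $\ZZ_2^2$.
\end{example}

\begin{example}\label{ex_18}
Put $t=\sqrt[3]{9}\,xyz$ and
\begin{align*}
X_1&=t+x^3+y^3+z^3, & X_2&=t+x^3-y^3-z^3,\\
X_3&=t-x^3+y^3-z^3, & X_4&=t-x^3-y^3+z^3.
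\end{align*}
The three polynomials $(X_i^3-X_j^3)(X_k^3-X_l^3)$, where
$\{i,j,k,l\}=\{1,2,3,4\}$, define the classes of a nonclassical 3-net of order
18. The cubics $X_i-\zeta X_j$ with $\zeta^3=1$ are the blocks of a proper
quotient, which is the table of $S_3$.
\end{example}
\proof
For $\zeta=1$ the cubics are, up to scalars, $y^3\pm z^3$, $x^3\pm z^3$ and
$x^3\pm y^3$, one pair in each class. For $\zeta\neq1$ they have the form
$Ax^3+By^3+Cz^3+Exyz$ with
$$ABC=(1-\zeta)(1+\zeta)^2,\qquad E^3=9(1-\zeta)^3=-27ABC.$$
After a scaling of the variables such a cubic becomes $x^3+y^3+z^3-3xyz$. So it
is a triangle, and its vertices satisfy $Ax^3=By^3=Cz^3=-Exyz/3\neq0$. Thus
every block consists of three distinct lines, and no point is singular on two
blocks of different classes.

The $X_i$ have no common zero, and they satisfy the symmetric relation
\begin{multline*}
(X_1+X_2+X_3+X_4)^3\\
=9(X_1+X_2-X_3-X_4)(X_1-X_2+X_3-X_4)(X_1-X_2-X_3+X_4).
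\end{multline*}
For either primitive cube root of unity $\omega$, this relation fails at
$$(1,0,0,0),\quad(1,1,1,1),\quad(\omega,1,1,1),\quad(1,1,\omega,\omega),\quad
(1,1,\omega,\omega^2).$$
Hence at no point of $\PP^2$ do three of the $X_i$ vanish, and at no point are
all four $X_i^3$ equal. In particular blocks of different classes have no
common line, since three of the $X_i$ would have a common zero on it.

At a point lying on two classes, three of the $X_i^3$ are equal. By the above
their value is nonzero and differs from the fourth. So exactly one block of
each class passes through the point. These three blocks lie in a pencil and are
not all singular at the point. By Lemma \ref{lem_mult} all three are smooth
there. Thus we have a net, with the quotient \eqref{eq_tetra} for $n=3$.

Each coordinate line of $\PP^*$ contains exactly six lines of the net, all from
one class. The other 36 lines have no zero coefficient. A cubic containing the
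net would contain the three coordinate lines, so there is no such cubic. In a
tetrahedral net of order 18 each class consists of two pencils of nine lines.
A point on six lines of a class would then be on at least nine. So the net is
not tetrahedral either.
\qed

\section{Lines in a two-dimensional system}

In this section $\A$ is a 3-net of order $m=qd$ with a proper quotient, and the
space $V$ of Lemma \ref{lem_system} has dimension 3. A basis $f=(f_0,f_1,f_2)$
of $V$ defines a finite map $\phi:\PP^2\to\PP^2$ of degree $d^2$. Its fibers are
the base loci of the pencils in $\PP(V)$.

Let $\Lambda\subset\PP^*$ be the closed set of lines contained in members of
$\PP(V)$. It contains $\A$. Since $V$ has no base points, a line of $\Lambda$
lies in only one member. This defines a morphism
$$\gamma:\Lambda\to\PP(V)$$
with finite fibers. A general member is smooth of degree $d\geq2$, so
$\dim\Lambda\leq1$.

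For $p,w\in\CC^3$ let $D$ denote differentiation in $p$ along $w$. Consider the
Wronskian
$$W=\det(f,Df,D^2f).$$
If $f_i=\alpha_i^d$ for linear forms $\alpha_i$, this determinant is a constant
multiple of
$$\prod_i\alpha_i(p)^{d-2}\prod_{i<j}
\bigl(\alpha_i(p)\alpha_j(w)-\alpha_j(p)\alpha_i(w)\bigr).$$
By trilinearity, $W$ is always a form of bidegree $(3d-6,3)$ in the point $p$
and the line $l=p\wedge w$. We view it on the flag variety
$\Phi=\{(p,l)\ |\ p\in l\}$, on which every effective divisor is given by one
bihomogeneous form.

We say that a form {\it vanishes along $l$} if it vanishes at $(p,l)$ for all
$p\in l$. By the Wronskian criterion of linear dependence, $W$ vanishes along
$l$ exactly when $l\in\Lambda$. In particular $W\neq0$. So at most three lines
of $\Lambda$ pass through a general point, and a curve in $\Lambda$ has degree
at most 3.

The equation $W=0$ defines a web, and the lines of $\A$ are among its leaves.
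The usual bound for the number of such lines is the degree of the inflection
curve (cf. \cite{MP}). This is the first step of the proof below. To reach
$q=5$ we then count intersection points on a single line of the net.

We use two elementary properties of the resultant of two binary forms in $u,v$
of degrees $b_1,b_2$ with coefficients in $\CC[x]$.

(R1) If both forms have total degree at most $N$ in $x,u$ after setting $v=1$,
then the resultant has degree at most $N(b_1+b_2)-b_1b_2$. This holds because
the resultant is isobaric of weight $b_1b_2$.

(R2) If at $x=x_0$ both forms are divisible by a nonzero form of degree
$j\leq b_1+b_2$, then the resultant vanishes at $x_0$ to order at least $j$.
Indeed, the Sylvester matrix has corank at least $j$ there.

\begin{proposition}\label{prop_infinite}
If $q\geq5$ then $\Lambda$ is infinite.
\end{proposition}
\proof
Suppose $\Lambda$ is finite. Choose the line at infinity to avoid all
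intersection points of lines of $\A$. Put $p=(x,y,1)$ and $w=(u,v,0)$. Then
$$D=u\partial_x+v\partial_y,\qquad l=(-v,u,xv-yu),\qquad Dl=0.$$

{\it Step 1}. Let $P$ be a form of bidegree $(a,b)$ on $\Phi$. Then $P$ and $DP$
are binary forms in $u,v$ of degrees $b$ and $b+1$. Put
$R_P(x,y)=\Res(P,DP)$. For $y=0$ and $v=1$, both forms have total degree at most
$a+b$ in $x,u$. Any affine line can be taken as $y=0$, so (R1) gives
\begin{equation}\label{eq_degree}
\deg R_P\leq(2b+1)a+b^2.
\end{equation}
If $P$ vanishes along a line, then so does $DP$, and $R_P$ vanishes on that line.

Take for $P$ the reduced equation of the divisor of $W$. Then $a\leq3d-6$ and
$b\leq3$. We claim that $R_P\neq0$. Otherwise, as $P$ is square-free, some
irreducible factor $P_0$ of $P$ involving $u,v$ divides $DP_0$. Since $D$ lowers
the degree in $x,y$, this means $DP_0=0$. Then $P_0$, and hence $W$, vanishes
along infinitely many lines, contrary to our assumption.

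Thus $\deg R_P\geq3m\geq15d$. For $b\leq2$ the bound \eqref{eq_degree} is at most
$15d-26$. So $b=3$ and $W=g(x,y)P$. Therefore $R_W=g^7R_P\neq0$, and
$$\deg R_W\leq21d-33<6m.$$
Hence some line of $\A$ is a simple component of the curve $R_W=0$. We choose
affine coordinates in which it is the line $y=0$.

{\it Step 2}. For $y=0$ we have $W=vW_1$ and $DW=vW_2$, where $W_1$ and $W_2$ are
binary forms of degrees 2 and 3 over $\CC[x]$. Put $\rho(x)=\Res(W_1,W_2)$.

If $\rho$ were zero, $W$ and $DW$ would have a common quadratic factor at every
point of the line. Then (R2), applied in the variable $y$, would show that $y^2$
divides $R_W$. So $\rho\neq0$, and by (R1)
\begin{equation}\label{eq_rho}
\deg\rho\leq5(3d-3)-6=15d-21.
\end{equation}

{\it Step 3}. Let $p$ be a point of the line $y=0$ lying on $j$ other lines of
$\A$. We claim that $\rho$ vanishes at $p$ to order at least $j$. The directions
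of these $j$ lines are common zeros of $W_1$ and $W_2$ at $p$. For $j\leq5$ the
claim is therefore (R2).

Let $j\geq6$. The blocks through $p$ belong to one pencil, namely the pencil of
all members through $p$. Suppose there are at least four of them. They do not
form a 4-net, since $j>3$. So by Proposition \ref{prop_four} all their lines
are concurrent. Then every line through the common point lies in a member of
the pencil, and $\Lambda$ is infinite. Hence at most three blocks pass through
$p$.

Suppose two elements of the basis $f$ have multiplicities $\mu_1,\mu_2$ at $p$,
and put $\nu=\mu_1+\mu_2-3$. Then the coefficients of $W$ vanish at $p$ to order
at least $\nu$, and those of $DW$ to order at least $\nu-1$. So the order of
$\rho$ is at least
$$3\nu+2(\nu-1)=5\nu-2.$$
A change of basis only multiplies $W$ by a constant. If one or two blocks pass
through $p$, we include them in the basis. This gives $\nu\geq j-2$ and
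$5\nu-2\geq j$. If three blocks pass through $p$, then by Lemma \ref{lem_mult}
each has multiplicity $\mu=(j+1)/3\geq3$. Including two of them in the basis,
we get $5\nu-2=10\mu-17\geq3\mu-1=j$. The claim is proved.

Summing over $p$ we obtain $\deg\rho\geq3m-1\geq15d-1$. This contradicts
\eqref{eq_rho}.
\qed

\medskip
The next lemma shows that a moving line forces the whole member to split. For
the related classification of endomorphisms of $\PP^2$ preserving a web of
lines, see \cite{DJ}.

\begin{lemma}\label{lem_split}
Let $\Gamma\subset\Lambda$ be an irreducible curve and
$\Gamma'=\gamma(\Gamma)$. Then $\deg\Gamma'=\deg\Gamma$, the map
$\gamma:\Gamma\to\Gamma'$ has degree $d$, and every member in $\Gamma'$ is a
product of $d$ lines from $\Gamma$.
\end{lemma}
\proof
Let $e,e'$ be the degrees of $\Gamma,\Gamma'$, and let $\delta$ be the degree of
the map. A general pencil $\Pi\subset\PP(V)$ has $d^2$ distinct base points, and
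each of them lies on $e$ distinct lines of $\Gamma$. A line $l\in\Gamma$ contains
a base point exactly when $\gamma(l)\in\Pi$. There are $\delta e'$ such lines,
and each contains $d$ base points. Counting incidences gives $de=\delta e'$.

Fix one such line $l$. The $\delta(e'-1)$ lines lying in other members of $\Pi$
meet $l$ at base points. The other lines in the member $\gamma(l)$ do not,
because this member is smooth at the base points. Hence
$d(e-1)=\delta(e'-1)$.

The two equations give $\delta=d$ and $e'=e$. So a general member in $\Gamma'$ is
a product of $d$ lines from $\Gamma$. Such products form a closed set, which
completes the proof.
\qed

\section{Algebraic nets}

\begin{theorem}\label{thm_main}
Suppose a 3-net in $\PP^2$ has a proper quotient of order $q\geq5$. If $q=6$,
suppose also that the quotient is not the table of $S_3$ under any labeling.
Then the net is algebraic or tetrahedral.
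\end{theorem}
\proof
Let $Z\subset\PP(V)$ be the dual net of blocks. By Lemma \ref{lem_system} and
Proposition \ref{prop_rank}, $\dim V$ is 3 or 4.

Let first $\dim V=4$. Then $Z$ has the form \eqref{eq_tetra}, and $n\geq4$ by
our assumptions. For fixed $i,j$ the $n$ blocks $X_i-\zeta X_j$ lie on a circle
in their pencil. By Proposition \ref{prop_four} all their lines pass through one
point $O_{ij}$. Hence $X_i$ and $X_j$ have multiplicity $d$ at $O_{ij}$.

The points $O_{12}$ and $O_{13}$ are distinct, because each lies on several
lines of one class and these two classes are different. A form of degree $d$
with two points of multiplicity $d$ is a power of a linear form. So
$X_1=\lambda_1^d$, and likewise $X_i=\lambda_i^d$ for all $i$. A common zero of
three of the $\lambda_i$ would lie on several lines of every class. So every
three of them are independent, and the net is tetrahedral.

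Let now $\dim V=3$. By Proposition \ref{prop_infinite}, $\Lambda$ contains an
irreducible curve $\Gamma$, of degree at most 3. Put $\Gamma'=\gamma(\Gamma)$. By
Lemma \ref{lem_split}, all lines of a block on $\Gamma'$ belong to $\Gamma$. No
line of a block outside $\Gamma'$ belongs to $\Gamma$. By Lemma \ref{lem_cubic}
it suffices to show that $\A$ lies on a cubic.

{\it Case 1}. $\Gamma$ is a line, consisting of the lines through a point $O$.
Then $\Gamma'$ is a line too, so it meets every axis of $Z$. The member at an
intersection point is reduced and consists of $d$ lines through $O$. By
Proposition \ref{prop_four} it must be one of the three blocks on the axis.

Since $d\geq2$, blocks of two different classes cannot both consist of lines
through $O$. So all the blocks just found are in one class. Every block of this
class lies on an axis, and hence the whole class passes through $O$. Blokhuis,
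Korchm\'aros and Mazzocca proved that if one class of a 3-net in characteristic
zero lies on a line of $\PP^*$, then the other two lie on a conic (\cite{BKM},
Theorem 5.1). This finishes Case 1.

{\it Case 2}. $\Gamma$ is a smooth conic. Then so is $\Gamma'$. As in \cite{BKM},
we use the involution of a conic defined by projection from a point outside it.
Let $F$ be a block outside $\Gamma'$, with lines $b_1,\ldots,b_d$. Denote by
$\iota$ the involution of $\Gamma'$ with center $F$, and by $\iota_j$ the
involution of $\Gamma$ with center $b_j$.

The map $\phi$ is unramified at the points where $b_j$ meets the other classes.
So it is unramified at a general point $p\in b_j$, and all members through $p$
are smooth there. Let $l$ and $\iota_j(l)$ be the two lines of $\Gamma$ through
$p$. They lie in different members, and these members are collinear with $F$ in
$\PP(V)$. Hence
$$\gamma\circ\iota_j=\iota\circ\gamma .$$

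Let $\Delta$ be the group of deck transformations of $\gamma:\Gamma\to\Gamma'$.
It has order at most $d$ and contains the $d$ distinct elements
$\iota_1\iota_j$. So $\{\iota_1,\ldots,\iota_d\}=\iota_1\Delta$, and this coset is
different from $\Delta$. Since it consists of involutions, conjugation by each
$\iota_j$ inverts $\Delta$. Thus $\Delta$ is Abelian.

A finite Abelian subgroup of $PGL_2(\CC)$ is cyclic or isomorphic to $\ZZ_2^2$.
If $\Delta\cong\ZZ_2^2$, then $\Delta$ and $\iota_1$ generate $\ZZ_2^3$, which is
impossible. So in a suitable coordinate $t$ on $\Gamma$ the group $\Delta$
consists of the maps $t\mapsto\zeta t$ with $\zeta^d=1$.

Each $\iota_j$ preserves $\{0,\infty\}$. If it fixed both points, it would be
$t\mapsto-t$ and would commute with $\Delta$. This would force $d=2$ and
$\iota_j\in\Delta$. Hence $\iota_j$ interchanges $0$ and $\infty$, and its center
$b_j$ lies on the chord through these points. The chord does not depend on $F$.
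So $\A$ lies on the union of $\Gamma$ and a line.

{\it Case 3}. $\Gamma$ is an irreducible cubic. Then so is $\Gamma'$. The form $W$
is the product of the equation of $\Gamma$ and a form $g(p)$ of degree $3d-6$.
Every line of $\Lambda\setminus\Gamma$ is a component of $g$. So at most two
blocks lie outside $\Gamma'$, and we may assume that $Z_3\subset\Gamma'$.

Put $Y_i=Z_i\cap\Gamma'$ for $i=1,2$. Every point of $Z\cap\Gamma'$ lies on an
axis all three of whose blocks are on $\Gamma'$. In particular it is a regular
point. In the group of regular points of $\Gamma'$, with a flex as zero, we get
$$Y_1+Y_2=-Z_3.$$
Let $H$ be the group of translations preserving this set. Kneser's theorem
(\cite{TV}, Theorem 5.5) gives $|Y_1+Y_2|\geq|Y_1|+|Y_2|-|H|$. Hence
$|H|\geq q-2>q/2$. Since $|H|$ divides $q$, the set $Z_3$ is one coset of $H$.
Therefore $Y_1$ and $Y_2$ lie in cosets $H_1$ and $H_2$ of $H$, each of size $q$.

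Suppose that some block $F$, say in $Z_1$, is outside $\Gamma'$. At least three
axes join $F$ to points of $Y_2$. The third intersection point of such an axis
with $\Gamma'$, after its points in $Y_2$ and $Z_3$, belongs to $H_1$. It is not
in $Y_1$, because $F$ is the only point of $Z_1$ on the axis. As
$|H_1\setminus Y_1|\leq2$, two of these axes meet on $\Gamma'$. But they meet only
at $F$, a contradiction. So $Z\subset\Gamma'$ and $\A\subset\Gamma$.
\qed

\begin{corollary}\label{cor_loops}
Let $L$ be a finite loop realized by a 3-net in $\PP^2$.

(i) For every nontrivial normal subloop $K$, the loop $L/K$ is a group.

(ii) If $L$ is not a group, then it has a unique minimal nontrivial normal
subloop $K$. The loop $L/K$ is trivial or isomorphic to one of
$\ZZ_2,\ZZ_3,\ZZ_4,\ZZ_2^2,S_3$.
\end{corollary}
\proof
Recall that loops of order at most 4 are groups, and that a loop isotopic to a
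group is isomorphic to it. We may assume that $L$ is not a group. Then the net
is not classical. By Theorem \ref{thm_main}, $L/K$ is on the list in (ii) for
every nontrivial normal $K$. Two distinct minimal normal subloops $K,K'$ would
intersect trivially. Then $L$ would embed into the group $L/K\times L/K'$, a
contradiction.
\qed

\begin{remark}
A noncyclic Abelian group of order greater than 9 has a proper quotient of
order at least 5, and it is not dihedral. So Theorem \ref{thm_main} contains the
noncyclic case of the main theorem of \cite{Y1}. The cyclic case (\cite{Y1},
Theorem 5.3) is used in the next proof.
\end{remark}

A {\it triangle} of a 3-net is a triple of nonconcurrent lines, one from each
class. It {\it generates} the smallest subnet containing it.

\begin{theorem}\label{thm_hex}
Suppose that every triangle of a 3-net of order $m>1$ in $\PP^2$ generates a
subnet realizing a cyclic group of order greater than 27. Then the net is
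algebraic.
\end{theorem}
\proof
Let $S$ be the subnet generated by a triangle $t$, and let $n$ be its order.
There is a unique labeling $a_i,b_i,c_i$ ($i\in\ZZ_n$) of the classes of $S$ such
that $t=(a_0,b_0,c_1)$ and $a_i,b_j,c_l$ are concurrent exactly when $i+j+l=0$.
Every subgroup of prime order gives a subnet generated by a triangle. So all
prime factors of $n$ are at least 29, and $m\geq29$.

Fix integers $i,j,l$ with $0<|i+j+l|\leq28$. The map $t\mapsto(a_i,b_j,c_l)$
permutes the triangles generating $S$. Indeed, in one fixed labeling these
triangles are $(a_u,b_v,c_{e-u-v})$ with $e$ invertible, and the map is
$$(u,v,e)\mapsto(u+ie,\ v+je,\ (i+j+l)e).$$
Hence it permutes all the triangles of the net.

Choose $t$ uniformly at random, and let $Y$ consist of the 84 lines
$a_i,b_i,c_i$ with $0\leq i\leq27$. By the previous paragraph, two of these
lines from different classes are independent and uniformly distributed. Two
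from the same class form a uniformly distributed pair of distinct lines. To see
this for $a_i,a_j$, note that the triangle $(a_i,b_0,c_{-j})$ is uniform and
$a_j$ passes through $b_0\cap c_{-j}$.

Embed $\PP^*$ into $\PP(\CC^{10})$ by the cubic Veronese map. A net realizing a
cyclic group is algebraic, so $Y$ spans a subspace of dimension at most 9.
Suppose the image of $\A$ is stable, and take the balanced metric. The operator
$T=\sum_{z\in Y}P_z$ satisfies $\tr T^2\geq84^2/9=784$. Let $M_i$ be the mean of
the $P_z$ over $\A_i$. The mean of $\tr P_zP_{z'}$ over distinct
$z,z'\in\A_i$ is at most $\tr M_i^2$. So the mean of $\tr T^2$ is at most
$$84+28^2\tr\Bigl(\sum_iM_i\Bigr)^2-28\sum_i\tr M_i^2
\leq84+28^2\cdot\frac9{10}-28\cdot\frac3{10}=781.2.$$
This contradiction shows that the image of $\A$ is not stable.

Thus for some $r$ with $1\leq r\leq9$ there is a space of cubic forms on $\PP^*$
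of dimension $10-r$ vanishing on at least $3mr/10$ points of $\A$. We claim that
$r=9$. Note that a line of $\PP^*$ contains at most $m$ points of $\A$. A conic
contains at most $2m$, since a smooth one meets each axis at most twice.
Suppose $r\leq8$, and consider the greatest common divisor of the cubics.
\begin{itemize}
\item If it is a conic, then $r\geq7$, and at most $2m+1<21m/10$ points of $\A$
are common zeros.
\item If it is a line, then $r\geq4$, and at most $m+4<12m/10$ points of $\A$
are common zeros.
\item If it is constant, there are at most 9 common zeros, and at most one when
$r=1$. Again this is less than $3mr/10$.
\end{itemize}
So $r=9$, and some cubic $\Gamma$ misses at most $3m/10$ points of $\A$.

Let $x$ be any line of the net, say in the first class, and condition on
$a_0=x$. Every other line of the net belongs to $Y$ with probability at most
$28/m$. The mean number of lines of $Y\setminus\{x\}$ outside $\Gamma$ is
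therefore at most $8.4$. So for some triangle at least 19 of the lines
$a_1,\ldots,a_{27}$ lie on $\Gamma$. By Lemma \ref{lem_cubic} they lie, together
with $x$, on one component of the cubic containing $S$. By B\'ezout's theorem
this component is contained in $\Gamma$. Hence $x\in\Gamma$, and the net is
algebraic.
\qed

\section{Conjectures and open problems}

The statement we would like to prove, and cannot, is the following.

\begin{conjecture}\label{conj}
Every 3-net in $\PP^2$ of sufficiently large order is classical.
\end{conjecture}

By Theorem \ref{thm_main}, it remains to treat the nets all of whose proper
quotients are trivial or among $\ZZ_2,\ZZ_3,\ZZ_4,\ZZ_2^2,S_3$. Section 4 shows
that $\ZZ_2$, $\ZZ_2^2$ and $S_3$ occur as proper quotients of nonclassical nets.

\medskip
{\bf Problem 1}. Can $\ZZ_3$ or $\ZZ_4$ be a proper quotient of a nonclassical net?

\medskip
{\bf Problem 2}. Is the order of a nonclassical net with a proper quotient of
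order at least 2 bounded?

\medskip
{\bf Problem 3}. Suppose every triangle of a net generates a subnet realizing a
cyclic group, with no restriction on the orders. Does the net realize a group?

\end{document}
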